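\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newenvironment{bew}{\noindent{\bf Proof.}}{\qed}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Dih}{{\rm Dih}}
\newcommand{\Refl}{{\rm Ref}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{{\cal D}}
\newcommand{\PP}{{\cal P}}
\newcommand{\oG}{\overline{G}}

\title{The enveloping groups of finite Bol loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Baumeister and Stein showed that the non-abelian composition factors of the enveloping group of a finite Bruck loop are groups $\PSL_2(q)$, with $q=9$ or $q$ a Fermat prime. We take up the same problem for Bol loops. A non-abelian simple group occurs for a Bol loop of order $2^a3^b$ if and only if it has an involutory automorphism which inverts no element of prime order $p\ge5$. It then occurs for a simple loop. This covers all alternating groups, the Fischer groups, the Baby Monster and the simple Chevalley groups over $\FF_2$. For unrestricted order we realise every group generated by involutions, subject to an arithmetic condition. The condition holds for all sporadic groups, and in general it follows from Dickson's conjecture. As a by-product, Sylow's Theorem for the prime $2$ fails for Bol loops.
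\end{abstract}

\section{Introduction}

Let $(X,\circ)$ be a finite loop and $K$ the set of its right translations $\rho_x:y\mapsto y\circ x$. The group $G=\la K\ra\le\Sym(X)$ is the {\em enveloping group} of $X$. If $H$ is the stabiliser of $1$, then $K$ is a transversal to every conjugate of $H$, and $(G,H,K)$ is the {\em Baer envelope} of $X$ \cite{Baer}. The loop is a (right) {\em Bol loop} if
\[((x\circ y)\circ z)\circ y=x\circ((y\circ z)\circ y)\quad\mbox{for all }x,y,z\in X.\]
Equivalently, $K$ is a {\em twisted subgroup}: it contains $1$ and is closed under $(k,l)\mapsto kl^{-1}k$. A Bol loop in which inversion is an automorphism is a {\em Bruck loop}.

A basic question about a class of loops is which simple groups can appear in $G$, and where $K$ lies in them. For several classes of Bol loops the answer is known, and it is very restrictive.
\begin{itemize}
\item If $|X|$ is odd, then so is $|G|$ \cite{Glaub,FKP}.
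\item The non-associative simple Moufang loops are the Paige loops \cite{Lieb}, which belong to the groups ${\rm P}\Omega_8^+(q)$.
\item If $X$ is a Bruck loop of $2$-power exponent, then $G/O_2(G)$ is a direct product of groups $\PGL_2(q)$, where $q=9$ or $q\ge5$ is a Fermat prime, and the image of $K$ consists of $1$ and involutions. This theorem of Baumeister and Stein \cite{BS2} builds on \cite{Asch,AKP,BSS,S}.
\end{itemize}
Nagy \cite{Nag1} constructed simple Bol loops from exact factorisations of groups. If the factorised group $S$ is simple, then $G=S\times S$, and $K$ projects onto each factor.

For order $2^a3^b$, Burnside's Theorem excludes both the non-abelian simple groups and their factorisations. Still, there are simple Bol loops of such orders. Nagy's loop of order $24$ has a soluble enveloping group \cite{Nag1}. The loops of order $96$ and $96\cdot16^k$ in \cite{Nag2,BS1} have the composition factor $\Alt_5$. For Bruck loops of order $2^a3^b$ the results of \cite{BS2} leave only $\Alt_5$ and $\PSL_2(17)$.

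In this paper we give the answer for all Bol loops of order $2^a3^b$. Call a union $D$ of conjugacy classes of involutions a set of {\em $\{2,3\}$-involutions} if the product of any two of its elements is a $\{2,3\}$-element. We write $R(G)$ for the soluble radical of $G$.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] Let $X$ be a Bol loop of order $2^a3^b$ with enveloping group $G$. Then $G/R(G)$ has index at most $2$ in a group generated by a set of $\{2,3\}$-involutions. Its minimal normal subgroups are simple.
\item[(b)] Let $\oG$ be any finite group generated by a set $D$ of $\{2,3\}$-involutions. Then there are a Bol loop of order $2^a3^b$, for some $a$ and $b$, and an epimorphism from its enveloping group onto $\oG$ which has soluble kernel and maps $K$ onto $D\cup\{1\}$.
\end{itemize}
\end{thm}

\begin{thm}\label{simple}
For a non-abelian finite simple group $S$ the following are equivalent.
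\begin{itemize}
\item[(1)] $S$ is a composition factor of the enveloping group of a Bol loop of order $2^a3^b$.
\item[(2)] There is a simple Bol loop of order $2^a3^b$ whose enveloping group $G$ satisfies $S\le G/R(G)\le\Aut(S)$.
\item[(3)] Some involution in $\Aut(S)$ inverts no element of $S$ of prime order $p\ge5$.
\end{itemize}
\end{thm}

Condition (3) holds for transpositions, for Fischer's $3$-transpositions, for the $\{3,4\}$-transpositions of the Baby Monster, and for long root elements over $\FF_2$. In each case a product of two conjugates has order at most $4$ \cite{ATLAS,Tim}.

\begin{coro}
Statement (2) holds for every $\Alt_m$ with $m\ge5$, for $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$ and the Baby Monster, and for every simple Chevalley group over $\FF_2$. In particular, every finite group embeds in $G/R(G)$ for some simple Bol loop of order $2^a3^b$.
\end{coro}

We now drop the restriction on the order. Let $\PP$ be the multiplicative group generated by $2$ and the numbers $q+1$, where $q\equiv3\pmod 4$ is a prime power.

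\begin{thm}\label{general}
Let the finite group $\oG$ be generated by a union $D$ of classes of involutions. Assume that every odd prime dividing the order of a product of two elements of $D$ lies in $\PP$.
\begin{itemize}
\item[(a)] There are a finite Bol loop and an epimorphism from its enveloping group onto $\oG$ which maps $K$ onto $D\cup\{1\}$.
\item[(b)] If $\oG$ is non-abelian simple and $D=t^{\oG}$, then there are a simple non-associative Bol loop and an epimorphism from its enveloping group onto $\oG$ which maps $K$ onto $D\cup\{1\}$ or onto $tD$.
\end{itemize}
\end{thm}

\begin{coro}\label{sporadic}
Theorem~\ref{general} applies to every class of involutions of every sporadic simple group, and to the double transpositions of $\Alt_m$, $m\ge5$. If Dickson's conjecture on prime values of linear forms holds, then it applies to every finite group generated by involutions.
\end{coro}

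\begin{rem}
We cannot prove that $\PP$ contains all primes. The analogous problem for the group generated by all shifted primes is studied in \cite{Ell}. The last sentence of Corollary~\ref{sporadic} is the only conditional statement in this paper.
\end{rem}

Every finite Bruck loop has a subloop of order $|X|_2$ \cite[Theorem 2]{BS2}. This does not extend to Bol loops.

\begin{thm}\label{sylow}
For every $\varepsilon>0$ there is a finite Bol loop $X$ with soluble enveloping group in which every subloop of $2$-power order has order less than $\varepsilon|X|_2$.
\end{thm}

The proofs do not use the classification of finite simple groups. We view a Bol loop as a conjugation invariant $1$-factorisation of a complete bipartite graph, and we first allow every edge to be covered equally often instead of once. A wreath product construction then removes the multiplicities, provided this can be done for the stabiliser of each edge separately.

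Section~2 introduces the language, and Section~3 recalls its connection with loops. Section~4 contains the construction. The theorems are proved in Section~5.

\section{Definitions and Notation}

All groups and loops are finite, and maps act on the right. Throughout, $\pi$ is either $\{2,3\}$ or the set of all primes.

Let $E_m$ be the group of order $m$ which is a direct product of groups of prime order. Thus $E_{mn}\cong E_m\times E_n$. For an abelian group $C$ let $\Dih(C)=C\rtimes\la\iota\ra$, where $\iota$ has order $2$ and inverts $C$, and put $\Refl(C)=C\iota$. The group $\Dih(C)$ acts on $C$, the elements of $\Refl(C)$ acting as the maps $y\mapsto c-y$.

\begin{defi}
A {\em system} $(\Gamma,\Lambda)$ consists of a group $\Gamma$, a subgroup $\Gamma^\circ$ of index $2$, whose elements are called {\em even}, and a non-empty $\Gamma$-invariant set $\Lambda$ of odd involutions, called {\em reflections}. A {\em morphism} $(\Gamma',\Lambda')\to(\Gamma,\Lambda)$ is a parity preserving homomorphism which maps $\Lambda'$ onto $\Lambda$. It is {\em strict} if it is injective on $\Lambda'$.
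\end{defi}

We do not require $\Gamma=\la\Lambda\ra$. The {\em product} of $(\Gamma_1,\Lambda_1)$ and $(\Gamma_2,\Lambda_2)$ consists of the group of pairs of equal parity and the set $\Lambda_1\times\Lambda_2$. If $N$ is a group and $T$ a non-empty $N$-invariant set of elements of square $1$, put
\[(N,T)^+:=(N\times\la\sigma\ra,\ T\sigma),\]
where $\sigma$ has order $2$ and $N$ is the even subgroup. We write $\DD(C):=(\Dih(C),\Refl(C))^+$.

\begin{defi}
Let $\Gamma$ act on a disjoint union $A\cup B$ of non-empty sets, such that the even elements fix $A$ and $B$ and the odd elements interchange them. An {\em edge} is a pair $e=\{a,b\}$ with $a\in A$, $b\in B$. Let $\Gamma_e$ be its stabiliser and $\Lambda_e=\Lambda\cap\Gamma_e$. We call $(A,B)$ a {\em board} for $(\Gamma,\Lambda)$ if $|\Lambda_e|$ does not depend on $e$. Its {\em degree} is $|A|$, and its {\em edge systems} are the systems $(\Gamma_e,\Lambda_e)$. The board is {\em sharp} if $|\Lambda_e|=1$.
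\end{defi}

Counting gives $|\Lambda_e|=|\Lambda|/|A|$. Every system has the {\em trivial board} of degree $1$. Boards for two systems give a board $(A_1\times A_2,B_1\times B_2)$ for their product, whose edge systems are the products of the edge systems. If $N$ acts on a set $\Omega$, then $N\times\la\sigma\ra$ acts on two copies of $\Omega$ interchanged by $\sigma$. If this is a board for $(N,T)^+$, we call it {\em the board $\Omega$}. For instance, the board $C$ of $\DD(C)$ is sharp.

\begin{defi}
A {\em type} of degree $m$ is a $\pi$-group $L\le\Sym(Y)$ such that, for some identification of $Y$ with $E_m$, all maps $y\mapsto c-y$ lie in $L$. A board {\em has type $L$} if $A$ and $B$ can be identified with $Y$ so that every element of $\Gamma$ induces on $A$ and on $B$ maps belonging to $L$.

A system is {\em resolvable of height $0$} if $|\Lambda|=1$. It is {\em resolvable of height $r\ge1$} if it has a board of some type whose edge systems are all resolvable of height $r-1$. If all boards used in this recursion have the same type $L$, the system is {\em $(L,r)$-resolvable}.
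\end{defi}

These notions depend on $\pi$. As the trivial board is allowed, height $r$ implies height $r+1$. A direct product of types, in product action, is a type. If $L$ is a type of degree $m$, then $m$ is a $\pi$-number and the sharp board of $\DD(E_m)$ has type $L$.

\section{Previous results}

We use two classical theorems. By Burnside's Theorem, a group whose order has at most two prime divisors is soluble. By the Baer--Suzuki Theorem, an involution which generates a $2$-group with each of its conjugates lies in a normal $2$-subgroup.

The next lemma is the known description of Bol loops by Bol reflections \cite{FN}. Compare the set $\Lambda=\tau K$ in \cite{Asch,BS2}. We include the proof in our notation.

\begin{lemma}\label{dictionary}
Let $(A,B)$ be a sharp board of degree $n$ for $(\Gamma,\Lambda)$, and let $\tau\in\Lambda$.
\begin{itemize}
\item[(1)] $A$ is a Bol loop whose right translations are induced by the elements of $\tau\Lambda$. If $\Gamma=\la\Lambda\ra$, its enveloping group is the group induced by $\Gamma^\circ$ on $A$.
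\item[(2)] The order of a product of two reflections divides $n$.
\end{itemize}
Every Bol loop arises as in (1), with $\Gamma=\la\Lambda\ra$ faithful on $A\cup B$.
\end{lemma}

\begin{bew}
The set $\tau\Lambda$ is sharply transitive on $A$ and contains $1$. It is a twisted subgroup, since $(\tau\lambda)(\tau\mu)^{-1}(\tau\lambda)=\tau\mu^\lambda$. Choosing a point of $A$ as identity, we get (1).

Let $\lambda,\mu\in\Lambda$. Every power of $\lambda\mu$ has the form $\lambda\lambda'$ with $\lambda'\in\Lambda$. If it fixes a point, then $\lambda=\lambda'$. So $\la\lambda\mu\ra$ is semiregular on $A$, which gives (2).

Given a Bol loop $X$, take a copy $X'$ and let $\lambda_x$ interchange $y$ and $(y\rho_x)'$ for all $y\in X$. Then $\lambda_x\lambda_y\lambda_x=\lambda_z$, where $\rho_z=\rho_x\rho_y^{-1}\rho_x$. So the $\lambda_x$ form an invariant set in the group they generate, and $(X,X')$ is a sharp board. Take $\tau=\lambda_1$.
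\end{bew}

\section{Resolvable systems}

\subsection{Some resolvable systems}

\begin{lemma}\label{closure}
Let $f:(\Gamma',\Lambda')\to(\Gamma,\Lambda)$ be a morphism to a resolvable system.
\begin{itemize}
\item[(1)] If $f$ is strict, then $(\Gamma',\Lambda')$ is resolvable, with the same height and types.
\item[(2)] Assume that the fibres $\Lambda'_\lambda=\Lambda'\cap f^{-1}(\lambda)$, $\lambda\in\Lambda$, have equal size, and that the systems $(f^{-1}(C_\Gamma(\lambda)),\Lambda'_\lambda)$ are resolvable. Then $(\Gamma',\Lambda')$ is resolvable.
\end{itemize}
In particular, products of resolvable systems are resolvable.
\end{lemma}

\begin{bew}
Use induction on the height of $(\Gamma,\Lambda)$. Both statements are clear if $|\Lambda|=1$. Otherwise let $\Gamma'$ act through $f$ on the first board of the resolution. As the fibres have equal size, this is a board for $(\Gamma',\Lambda')$ of the same type, and $f$ induces morphisms of the edge systems. These are strict in case (1). In case (2) their fibre systems map strictly, by inclusion, to the given ones, so they are resolvable by (1). Now induction applies. For products, apply (2) to a projection.
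\end{bew}

\begin{lemma}\label{mix}
Let $(N,T)^+$, $(N_1,T_1)^+$ and $(N_2,T_2)^+$ be resolvable with $|T_1|=|T_2|$. Let $F\subseteq T$ be $N$-invariant. Then
\[\bigl(N_1\times N\times N_2,\ (T_1\times F\times1)\cup(1\times(T\setminus F)\times T_2)\bigr)^+\]
is resolvable.
\end{lemma}

\begin{bew}
Project to $(N,T)^+$. Each fibre system maps strictly to $(N_1,T_1)^+$ or to $(N_2,T_2)^+$, so \ref{closure} applies.
\end{bew}

\begin{lemma}\label{dihedral}
Let $C$ be an abelian $\pi$-group which has odd order or is of the form $E_m$. Then $\DD(C)$ is resolvable.
\end{lemma}

\begin{bew}
It suffices to find a type for the sharp board $C$. This is clear for $C=E_m$. If $\pi$ is the set of all primes, take $\Sym(C)$. In the remaining case $|C|=3^j$. The cosets of the terms of a composition series of $C$ are blocks for $\Dih(C)$. So $\Dih(C)$ acts as a subgroup of the $j$-fold iterated wreath product of $\Sym_3$. That group contains $\Sym_3^j$ in product action, and is therefore a type.
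\end{bew}

If $V$ is an $\FF_2$-module for a group $P$, we write $s_u\in V\rtimes P$ for the translation by $u\in V$, and $P_u$ for the stabiliser of $u$. Thus $gs_u$ acts on $V$ as $w\mapsto wg+u$.

\begin{lemma}\label{affine}
Let $Q$ be a group and $T$ a non-empty invariant set of elements of square $1$ in $(V\rtimes P)\times Q$. For $u\in V$ put
\[T(u)=\{(g,x)\in P\times Q:(gs_u,x)\in T\}.\]
If $|T(u)|$ does not depend on $u$, then $V$ is a board for $((V\rtimes P)\times Q,T)^+$. Each of its edge systems is isomorphic to some $(P_u\times Q,T(u))^+$.
\end{lemma}

\begin{bew}
Every edge is conjugate under a translation to an edge $e=\{0,u\sigma\}$. The stabiliser of $e$ is $P_u\times Q\times\la s_u\sigma\ra$, and $\Lambda_e=T(u)s_u\sigma$.
\end{bew}

\subsection{From resolutions to loops}

We first arrange that all branches of a resolution use the same type.

\begin{lemma}\label{pad}
Given finitely many resolvable systems with the same number of reflections, there are a type $L$, an integer $r$ and a $\pi$-number $k$ such that the product of each of them with $\DD(E_k)$ is $(L,r)$-resolvable.
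\end{lemma}

\begin{bew}
Choose resolutions of a common height. Let $L_1,\dots,L_s$ be the types which occur, and let $M$ be the degree of $L=L_1\times\dots\times L_s$. We prove the following by induction on $r$. If $(\Gamma,\Lambda)$ is resolvable of height $r$ using only these types, then $k=M^r/|\Lambda|$ is an integer and $(\Gamma,\Lambda)\times\DD(E_k)$ is $(L,r)$-resolvable.

This is clear for $r=0$. Otherwise let the first board have type $L_j$ and degree $m$. By induction $k'=M^{r-1}m/|\Lambda|$ is an integer, and $k=(M/m)k'$. There is a strict morphism $\DD(E_k)\to\DD(E_{M/m})\times\DD(E_{k'})$. Form the product of the given board, the sharp board of $\DD(E_{M/m})$ of type $\prod_{i\ne j}L_i$, and the trivial board of $\DD(E_{k'})$. This board has type $L$. Its edge systems map strictly to the systems $(\Gamma_e,\Lambda_e)\times\DD(E_{k'})$. The claim follows by induction and \ref{closure}(1).
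\end{bew}

The next lemma is the main step. It combines the Kaloujnine--Krasner embedding into a wreath product with the pairs $(x,x^{-1})$ used in \cite{Nag1}.

\begin{lemma}\label{wreath}
Let $(A,B)$ be a board for $(\Gamma,\Lambda)$ whose edge systems are $(L,r)$-resolvable, where $r\ge1$ and $L\le\Sym(Y)$. Put $\Omega=A\cup B$ and $\Gamma'=L^\Omega\rtimes\Gamma$. Let $\Lambda'$ be the set of all involutions of $\Gamma'$ which project into $\Lambda$. Then $(\Gamma',\Lambda')$ has a board of degree $|A||Y||L|^{|B|}$ which maps equivariantly onto $(A,B)$ and whose edge systems are $(L,r-1)$-resolvable.
\end{lemma}

\begin{bew}
Choose one edge $e=\{a,b\}$ in each $\Gamma$-orbit, and let $(Y_{ab},Y_{ba})$ be the first board of the resolution of $(\Gamma_e,\Lambda_e)$. Induce these $\Gamma_e$-sets to $\Gamma$. We obtain disjoint sets $Y_{cd}$, one for each ordered pair of points on opposite sides, with $Y_{cd}\gamma=Y_{c\gamma,d\gamma}$ for $\gamma\in\Gamma$. For every edge $\{c,d\}$, the pair $(Y_{cd},Y_{dc})$ is a board for its edge system, and the edge systems of this board are $(L,r-1)$-resolvable.

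The chosen boards have type $L$. So their identifications with $Y$ yield sets $\Phi_{cd}$ of bijections $Y_{cd}\to Y$ such that $L$ acts regularly on $\Phi_{cd}$ by composition, and $\gamma^{-1}\Phi_{cd}=\Phi_{c\gamma,d\gamma}$.

Consider the triples $(c,z,\varphi)$, where $c\in\Omega$, $z\in Y$ and $\varphi=(\varphi_d)$. Here $d$ runs over the side opposite to $c$, and $\varphi_d\in\Phi_{cd}$. For $w=(w_d)\in L^\Omega$ and $\gamma\in\Gamma$ put
\[(c,z,\varphi)w=(c,\,zw_c,\,(\varphi_dw_d)),\qquad
(c,z,\varphi)\gamma=(c\gamma,\,z,\,\varphi^\gamma),\]
where $(\varphi^\gamma)_{d\gamma}=\gamma^{-1}\varphi_d$. As $(w^\gamma)_{d\gamma}=w_d$, this is an action of $\Gamma'$. Let $A'$ and $B'$ be the sets of triples with $c\in A$ and $c\in B$, respectively.

Let $e'$ be the edge joining $(a,z,\varphi)\in A'$ and $(b,z',\psi)\in B'$. Put $e=\{a,b\}$ and
\[y=z'\varphi_b^{-1}\in Y_{ab},\qquad y'=z\psi_a^{-1}\in Y_{ba}.\]
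Applying $w\in L^\Omega$ to $e'$ does not change $y$ and $y'$. Applying $\gamma\in\Gamma$ replaces them by $y\gamma$ and $y'\gamma$. Hence $\Gamma'_{e'}$ projects into the stabiliser of $\{y,y'\}$ in $\Gamma_e$.

For $\lambda\in\Lambda$, the element $w\lambda$ is an involution if and only if $w_{d\lambda}=w_d^{-1}$ for all $d$. Such an involution lies in $\Lambda'_{e'}$ if and only if
\[a\lambda=b,\qquad \lambda\varphi_dw_d=\psi_{d\lambda}\ \mbox{ for all }d\in B,\qquad zw_a=z'.\]
Given $\lambda\in\Lambda_e$, the second condition has exactly one solution $(w_d)_{d\in B}$, and this determines $w$. In particular $w_b=\varphi_b^{-1}\lambda\psi_a$ and $w_a=w_b^{-1}$. So the third condition reads $z=z'\varphi_b^{-1}\lambda\psi_a$, that is, $y\lambda=y'$.

Therefore the projection is a strict morphism from $(\Gamma'_{e'},\Lambda'_{e'})$ to the edge system of $\{y,y'\}$. In particular $|\Lambda'_{e'}|=|\Lambda_e|/|Y|$ is constant, so $(A',B')$ is a board. Now apply \ref{closure}(1).
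\end{bew}

For Theorem~\ref{sylow} we also keep track of the number
\[\nu(\Gamma,\Lambda)=\max_U|\Lambda\cap U|\big/|\Lambda|_2,\]
where $U$ runs over the $2$-subgroups of $\Gamma$.

\begin{prop}\label{lift}
Let $(A,B)$ be a board for $(\Gamma,\Lambda)$ whose edge systems are resolvable. Then there is a morphism $(\Gamma^*,\Lambda^*)\to(\Gamma,\Lambda)$ such that the following holds.
\begin{itemize}
\item[(1)] Its kernel is a $\pi$-group.
\item[(2)] $(\Gamma^*,\Lambda^*)$ has a sharp board which maps equivariantly onto $(A,B)$, and whose degree is $|A|$ times a $\pi$-number.
\item[(3)] $\nu(\Gamma^*,\Lambda^*)\le\nu(\Gamma,\Lambda)$.
\end{itemize}
\end{prop}

\begin{bew}
Replace $(\Gamma,\Lambda)$ by its product with $\DD(E_k)$, where $k$ is given by \ref{pad} for the edge systems. Then apply \ref{wreath} $r$ times. This gives (1) and (2).

The first step multiplies $|\Lambda|$ by $k$, and a $2$-subgroup of $\Dih(E_k)$ contains at most $k_2$ elements of $\Refl(E_k)$. An application of \ref{wreath} multiplies $|\Lambda|$ by $|L^B|$. Let $w\lambda$ and $w'\lambda$ be reflections in a $2$-subgroup $U$ of $\Gamma'$. Their product $ww'^\lambda$ lies in $U\cap L^\Omega$ and restricts to $(w_dw_d'^{-1})_{d\in B}$. Since $w$ is determined by its restriction to $B$, at most $|L^B|_2$ reflections of $U$ lie over $\lambda$. Thus no step increases $\nu$.
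\end{bew}

\subsection{Ratios}

All edges of a board carry the same number of reflections. To achieve this we will need to complete one set of reflections to resolvable systems of different sizes.

\begin{defi}
A positive rational number $x$ is a {\em ratio} if there are a $\pi$-group $N$ and non-empty $N$-invariant sets $F\subseteq T\cap T'$ such that $(N,T)^+$ and $(N,T')^+$ are resolvable and $|T'|=x|T|$.
\end{defi}

By \ref{closure} we may take direct products, so the ratios form a multiplicative group.

\begin{lemma}\label{family}
Let $\Sigma$ be a finite set of ratios. Then there are a $\pi$-group $N$ and non-empty $N$-invariant sets $F\subseteq T_k$, for $k\in\Sigma$, such that all $(N,T_k)^+$ are resolvable and $k|T_k|$ does not depend on $k$.
\end{lemma}

\begin{bew}
Choose data $N^{(k)},F^{(k)},T^{(k)},T'^{(k)}$ for each ratio $k\in\Sigma$. Put $N=\prod N^{(k)}$, $F=\prod F^{(k)}$ and $T_k=T^{(k)}\times\prod_{j\ne k}T'^{(j)}$.
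\end{bew}

\begin{lemma}\label{three}
The numbers $2$ and $3$ are ratios.
\end{lemma}

\begin{bew}
For $2$ take the abelian group $N=\Dih(E_2)$, the set $T'=\Refl(E_2)$, and a one-element subset $F=T$ of $T'$. It remains to show that $3/2$ is a ratio.

Let $W=\FF_4^3$. Let $P$ be the group of order $54$ generated by the permutation matrices and the diagonal matrices of determinant $1$, and let $Z$ be its subgroup of scalars. Then $P/Z\cong\Dih(E_9)$. The nine involutions of $P$ are conjugate and map bijectively onto $\Refl(E_9)$. If $t$ interchanges the last two coordinates, then
\[C_W(t)=\{(x,y,y)\},\qquad [W,t]=\{(0,y,y)\}.\]
The {\em weight} of a vector is its number of non-zero coordinates. There are $36$ vectors of odd weight and $28$ of even weight. Let $u$ have odd weight. Then $P_u\cong\Sym_3$. For weight $1$ this is immediate. For weight $3$ the group $P_u$ contains no diagonal matrix except $1$, and it contains an involution over each transposition of the coordinates.

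Let $I$ be the set of the $144$ elements $t's_u$ of $W\rtimes P$ with $t'\in P$ an involution and $u\in C_W(t')$. Let $F$ consist of the $108$ elements of $I$ for which $u$ has odd weight. Conjugation by a translation adds an element of $[W,t']$ to $u$, which preserves the parity of the weight. So $I$ and $F$ are invariant. In
\[N=(W\rtimes P)\times\Dih(E_3)\times\Dih(E_{144})\]
put
\[T=F\cup\{s_uy: u\mbox{ of even weight},\ y\in\Refl(E_3)\},\qquad T'=I\cup\Refl(E_{144}).\]
Then $|T|=192$ and $|T'|=288$.

{\em The system $(N,T)^+$ is resolvable.} In the notation of \ref{affine}, $T(u)$ is the set of involutions of $P_u$ if $u$ has odd weight, and it is $\Refl(E_3)$ otherwise. So $W$ is a board, of type $W\rtimes P$, whose edge systems map strictly to $\DD(E_3)$.

{\em The system $(N,T')^+$ is resolvable.} Let $N$ act on two points through $P/O_3(P)$. This is a board of type $\Sym_2$. For an edge $\{a,a\sigma\}$ the edge system maps strictly to $\DD(E_{144})$. For the other edges the reflections are $I\sigma$, and an element of the stabiliser is even if and only if its image in $P$ lies in $O_3(P)$. So these edge systems map strictly to the system $(W\rtimes P,I)$ with even subgroup $W\rtimes O_3(P)$.

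To resolve the latter system, let $W\rtimes P$ act through $P/Z$ on two copies of $E_9$, the odd elements interchanging the copies. This is a board of type $\Dih(E_9)$. Each edge system is conjugate to
\[\bigl(W\rtimes(Z\times\la t\ra),\ \{ts_u:u\in C_W(t)\}\bigr).\]
Let $W_2$ and $W_3$ be the coordinate axes interchanged by $t$. The last group acts on $W/W_2\cup W/W_3$. As $C_W(t)$ is a complement to $W_3$, this is a sharp board. Identifying its two sides by $t$, we see that it has type $(W/W_2)\rtimes Z$.
\end{bew}

The next lemma uses the configuration of fixed point free involutions on a projective line which appears, for $q-1$ a power of $2$, in \cite{Asch,BS2}.

\begin{lemma}\label{line}
If $\pi$ is the set of all primes, then every element of $\PP$ is a ratio.
\end{lemma}

\begin{bew}
Let $q\equiv3\pmod4$ and $m=(q-1)/2$. In $N=\PSL_2(q)\times\Dih(E_m)$ put $F=T=\Refl(E_m)$. Let $T'$ consist of $F$ and the $qm$ involutions of $\PSL_2(q)$. Then $|T'|=(q+1)|T|$, and $(N,T)^+$ is resolvable.

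Let $N$ act on the projective line. The involutions of $\PSL_2(q)$ fix no point. The stabiliser in $\PSL_2(q)$ of a pair of distinct points is $\Dih(C)$, with $C$ cyclic of odd order $m$, and its $m$ involutions interchange the two points. So the line is a board for $(N,T')^+$ of type $\Sym_{q+1}$. Its edge systems map strictly to $\DD(E_m)$ or to $\DD(C)$. Hence $q+1$ is a ratio by \ref{dihedral}, and $2$ is a ratio by \ref{three}.
\end{bew}

\section{The enveloping groups of Bol loops}

\subsection{Prescribing a quotient}

\begin{prop}\label{realise}
Let $\oG$ be generated by a union $D$ of classes of involutions. Assume that every odd prime dividing the order of a product of two elements of $D$ lies in $\pi$ and is a ratio. Then there are a system $(\Gamma,\Lambda)$ with $\Gamma=\la\Lambda\ra$, a sharp board $(A,B)$ whose degree is a $\pi$-number, and a homomorphism $\theta:\Gamma\to\oG$ such that
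\begin{itemize}
\item[(1)] $\ker\theta$ is a $\pi$-group and $\theta(\Lambda)=D\cup\{1\}$;
\item[(2)] every element acting trivially on $A$ lies in $\ker\theta$.
\end{itemize}
\end{prop}

\begin{bew}
Let $\Delta$ be the disjoint union of the regular $\oG$-set and the coset spaces of the subgroups $\la t\ra$, $t\in D$. Let $V$ be the faithful permutation module $\FF_2\Delta$, whose elements we regard as subsets of $\Delta$. For $u\in V$ put
\[S_u=\{t\in D:\ ut=u\mbox{ and $t$ fixes exactly one point of }u\}.\]

Let $t\in S_u$, with fixed point $\delta\in u$. The centraliser of $t$ in $\oG_u$ fixes $\delta$. Point stabilisers have order at most $2$, so this centraliser is $\la t\ra$. Hence $\la t\ra$ is a Sylow $2$-subgroup of $\oG_u$, and $t$ acts without non-trivial fixed points on the normal $2$-complement $C$. Thus $C$ is abelian and $\oG_u\cong\Dih(C)$. The set $S_u$ is $\oG_u$-invariant, so $S_u=Ct$. Every element of $C$ is a product of two elements of $D$. It follows that $|S_u|$ is a $\pi$-number and a ratio, and by \ref{dihedral} the system $(\oG_u,S_u)^+$ is resolvable.

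Let $\Sigma$ consist of $1$ and the non-zero numbers $|S_u|$. Choose $N$, $F$ and the $T_k$ by \ref{family}. Put $Q=\prod_{k\in\Sigma}\Dih(E_k)$, and let $R_k$ be the set $\Refl(E_k)$ in the $k$-th factor. Let $T\subseteq(V\rtimes\oG)\times N\times Q$ consist of the following elements, for all $u\in V$:
\[\begin{array}{ll}
(ts_u,\,x,\,1)&\mbox{with }t\in S_u,\ x\in F;\\
(s_u,\,x,\,y)&\mbox{with }k=|S_u|>0,\ x\in T_k\setminus F,\ y\in R_k;\\
(s_u,\,x,\,1)&\mbox{with }S_u=\emptyset,\ x\in T_1.
\end{array}\]
All of them have square $1$. Conjugation by $s_w$ takes $ts_u$ to $ts_{u+w+wt}$. The set $w+wt$ is $t$-invariant and contains no fixed point of $t$, so $t\in S_{u+w+wt}$ whenever $t\in S_u$. It follows that $T$ is invariant.

If $S_u=\emptyset$, then $T(u)=1\times T_1\times1$. If $|S_u|=k>0$, then
\[T(u)=(S_u\times F\times1)\cup(1\times(T_k\setminus F)\times R_k),\]
which has $k|T_k|=|T_1|$ elements. By \ref{affine}, $V$ is a board. Its edge systems are resolvable, by \ref{closure}(1) in the first case and by \ref{mix} in the second.

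Apply \ref{lift} to this board. Put $\Lambda=\Lambda^*$ and $\Gamma=\la\Lambda^*\ra$, and let $\theta$ be the resulting map to $\oG$. Its kernel is a $\pi$-group. Each $t\in D$ lies in $S_{\{\delta\}}$ for any of its fixed points $\delta$, while $S_0=\emptyset$. Hence $\theta(\Lambda)=D\cup\{1\}$. An element acting trivially on $A$ acts trivially on $V$, on which $V\rtimes\oG$ is faithful. This gives (2).
\end{bew}

\subsection{Simple loops}

\begin{lemma}\label{minimal}
Let $S$ be a non-abelian simple group and $t\in\Aut(S)$ an involution. Suppose that $\oG=S\la t\ra$ and $D=t^S$ satisfy the hypothesis of \ref{realise}. Then there are a simple Bol loop, whose order is a $\pi$-number, and a homomorphism from its enveloping group onto $S$ or $S\la t\ra$. The kernel is a $\pi$-group, and $K$ is mapped onto $D\cup\{1\}$ or onto $tD$.
\end{lemma}

\begin{bew}
Consider all systems $(\Gamma,\Lambda)$ with $\Gamma=\la\Lambda\ra$ which have
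\begin{itemize}
\item a sharp board $(A,B)$ whose degree $n$ is a $\pi$-number, and
\item a homomorphism $\theta:\Gamma\to\oG$ whose kernel is a $\pi$-group, such that $D\subseteq\theta(\Lambda)\subseteq D\cup\{1\}$.
\end{itemize}
They exist by \ref{realise}. Choose one with $n$ minimal. Choose $\tau\in\Lambda$ with $\theta(\tau)=1$ if this is possible, and with $\theta(\tau)=t$ otherwise. Let $X$ be the loop on $A$ given by \ref{dictionary}.

Suppose that $X$ has a normal subloop of order $m$, with $1<m<n$. Its cosets and their images under $\tau$ form a $\Gamma$-invariant partition of $A\cup B$. They give a board $(\overline A,\overline B)$ of degree $n/m$. Let $N$ be the kernel of $\Gamma$ on this board. Two right translations which agree on one coset, as permutations of the cosets, agree on all cosets. So two reflections stabilising the same edge of $(\overline A,\overline B)$ are congruent modulo $N$. Hence this board is sharp for $(\Gamma/N,\Lambda N/N)$. By minimality $\theta(N)\ne1$, and therefore $S\le\theta(N)$.

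Take $\lambda\in\Lambda$ with $\theta(\lambda)=t$, and an edge $e$ of $(\overline A,\overline B)$ with $\lambda\in\Lambda_e$. The two blocks of $e$ form a sharp board of degree $m$ for $(\la\Lambda_e\ra,\Lambda_e)$. As $\Lambda_e$ is $N$-invariant, $\theta(\Lambda_e)$ contains $D$. This contradicts minimality, so $X$ is simple.

Let $N_A$ and $N_B=N_A^\tau$ be the kernels of $\Gamma^\circ$ on $A$ and $B$. As the board is sharp, $N_A\cap N_B$ centralises $\Lambda$. So it is central in $\Gamma$ and lies in $\ker\theta$. If $\theta(N_A)\ne1$, then $\theta(N_A)$ and $\theta(N_B)$ both contain $S$, and $S\le\theta([N_A,N_B])=1$, a contradiction. Hence $\theta$ induces a homomorphism on the enveloping group $\Gamma^\circ/N_A$. Its image contains $S$, and it maps $K$ onto $\theta(\tau)\theta(\Lambda)$.
\end{bew}

\subsection{The main theorems}

\noindent{\bf Proof of Theorem~\ref{main}.}
(a) Let $(\Gamma,\Lambda)$ be the faithful system of $X$ given by \ref{dictionary}. If a reflection $\lambda$ inverts an element $y$ in some quotient of $\Gamma$, then $y^2=\lambda\lambda^y$ there. So \ref{dictionary}(2) gives:
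\begin{itemize}
\item[$(*)$] In a quotient of $\Gamma$, no reflection inverts an element of prime order $p\ge5$.
\end{itemize}
Suppose that a reflection $\lambda$ moves a simple factor $S_1$ of a non-abelian chief factor of $\Gamma$. By Burnside's Theorem $S_1$ contains an element $x$ of prime order $p\ge5$. Then $\lambda$ inverts the element $x^{-1}x^\lambda$ of order $p$, contrary to $(*)$. As $\Gamma=\la\Lambda\ra$, every non-abelian chief factor of $\Gamma$ is simple.

The kernels $N_A$ and $N_B$ of $\Gamma^\circ$ on the two sides intersect trivially and are interchanged by $\tau$. A non-abelian chief factor of $\Gamma^\circ$ inside $N_A$ would, together with its image under $\tau$, give a non-abelian chief factor of $\Gamma$ which is not simple. So $N_A$ is soluble. Hence $G/R(G)\cong\Gamma^\circ/R(\Gamma^\circ)$ has index at most $2$ in $\Gamma/R(\Gamma)$, and the two groups have the same socle. The simple factors of this socle are normal. By \ref{dictionary}(2) the non-trivial images of the reflections form a generating set of $\{2,3\}$-involutions in $\Gamma/R(\Gamma)$.

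(b) Let $\pi=\{2,3\}$. By \ref{three} we may apply \ref{realise}. Choose $\tau\in\Lambda$ with $\theta(\tau)=1$, and take the loop given by \ref{dictionary}. By \ref{realise}(2), $\theta$ induces a homomorphism on its enveloping group. This maps $K$ onto $D\cup\{1\}$, so it is surjective. Its kernel is a $\{2,3\}$-group and hence soluble.
\qed

\noindent{\bf Proof of Theorem~\ref{simple}.}
Assume (1). By the preceding proof $S$ is a chief factor of $\Gamma$. Some reflection acts non-trivially on it, and $(*)$ gives (3).

Let $t$ be as in (3). For $s\in S$ the element $tt^s$ lies in $S$ and is inverted by $t$. So $t^S$ is a set of $\{2,3\}$-involutions. Now \ref{three} and \ref{minimal}, with $\pi=\{2,3\}$, give (2). Clearly (2) implies (1).
\qed

\noindent{\bf Proof of Theorem~\ref{general}.}
Let $\pi$ be the set of all primes. By \ref{line} the hypothesis of \ref{realise} holds. Part (a) follows as in the proof of Theorem~\ref{main}(b), and (b) follows from \ref{minimal}. The loop in (b) is not a group: otherwise $K$ would be the whole enveloping group, whereas its image has at most $|D|+1<|\oG|$ elements.
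\qed

\noindent{\bf Proof of Corollary~\ref{sporadic}.}
In the following table $q\equiv3\pmod4$ is a prime power, and $q+1$ is the product of $p$ and smaller primes.
\[\begin{array}{c|cccccccccc}
p&3&5&7&11&13&17&19&23&29&31\\
q&11&19&27&43&103&67&151&367&347&619\\ \hline
p&37&41&43&47&53&59&61&67&71\\
q&443&163&859&563&211&3067&243&1607&283
\end{array}\]
By induction $\PP$ contains every prime up to $71$. No larger prime divides the order of a sporadic group \cite{ATLAS}. A product of two double transpositions has no cycle of length greater than $5$.

Finally let $p$ be any odd prime. The product of the forms $4x-1$ and $4px-1$ has no fixed prime divisor. So Dickson's conjecture provides an $x$ for which both values are prime, and then $p=4px/4x\in\PP$.
\qed

\noindent{\bf Proof of Theorem~\ref{sylow}.}
Let $\pi=\{2,3\}$, and take the system $(N,T)^+$ with $|T|=192$ from the proof of \ref{three}. The image of a $2$-subgroup of $N$ contains at most one involution of $P$ and at most one of $\Dih(E_3)$. So such a subgroup contains at most $12+28=40$ elements of $T$, and $\nu((N,T)^+)\le40/64$.

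The product of $j$ copies of this system is resolvable and has $\nu\le(5/8)^j$. Apply \ref{lift} to its trivial board. We obtain a system $(\Gamma^*,\Lambda^*)$ with a sharp board, such that $\Gamma^*$ is a $\{2,3\}$-group and $\nu(\Gamma^*,\Lambda^*)\le(5/8)^j$. The associated Bol loop $X$ has order $|\Lambda^*|$ and a soluble enveloping group.

Let $X_0$ be a subloop of $2$-power order, and let $\Lambda_0$ be the set of reflections stabilising $X_0\cup X_0\tau$. Then $(X_0,X_0\tau)$ is a sharp board for $(\la\Lambda_0\ra,\Lambda_0)$. By \ref{dictionary}(2) and the Baer--Suzuki Theorem, $\la\Lambda_0\ra$ is a $2$-group. Hence $|X_0|=|\Lambda_0|\le(5/8)^j|X|_2$. Now choose $j$ large.
\qed

\subsection{Open questions}

\begin{itemize}
\item Is every prime a ratio, when $\pi$ is the set of all primes? This would remove the arithmetic hypothesis from Theorem~\ref{general}.
\item For which pairs $(\oG,D)$ can the epimorphism in Theorem~\ref{general} be chosen with soluble kernel? The kernels constructed here may involve the groups $\PSL_2(q)$ and symmetric groups.
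\item Which simple groups occur for Bol loops of order $2^ap^b$ with $p\ge5$?
\item The loops obtained from \ref{wreath} are very large. What is the least order $2^a3^b$ for which $\Alt_m$ occurs?
\end{itemize}

\end{document}
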